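\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title[Variational estimates for the Schr\"odinger equation]{A short proof of the sharp variational estimates for the Schr\"odinger equation in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Tang found the Sobolev regularity, up to endpoints, that controls the $r$-variation of free Schr\"odinger waves in $L^p(\R^n)$, $n\geq3$, for a large set of pairs $(p,r)$. We give a short proof of their theorem in its full range. The critical mixed-norm estimate is obtained from a Whitney decomposition and the triangle inequality, without $\eps$-removal and without the bilinear-to-linear theorem of Lee, Rogers and Vargas. The remaining upper bounds follow by convexity.
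\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\geq3$. The solution of $i\partial_tu+\Delta u=0$ on $\R^n\times\R$ with $u(\cdot,0)=f$ is
\[
u(x,t)=e^{it\Delta}f(x)=\frac1{(2\pi)^n}\int_{\R^n}e^{i(x\cdot\xi-t|\xi|^2)}\widehat f(\xi)\,d\xi .
\]
The $r$-variation of a function $F$ on a compact interval $I$ is
\[
V^r_IF=\sup_{t_0<\dots<t_J\text{ in }I}\Big(\sum_{j=1}^J|F(t_j)-F(t_{j-1})|^r\Big)^{1/r}\quad(1\leq r<\infty),
\qquad V^\infty_IF=2\sup_I|F|.
\]
For a function of $(x,t)$ it is taken in $t$. Our subject is the inequality
\begin{equation}\label{main}
\big\|V^r_{[0,1]}\{e^{it\Delta}f\}\big\|_{L^p(\R^n)}\lesssim\|f\|_{H^s(\R^n)}.
\end{equation}

The results of Chen and Tang \cite{CT} on \eqref{main} involve the exponents
\[
A_n(p)=\frac n2-\frac np,\qquad q_n=\frac{2(n+1)}{n-1},\qquad b_n=\frac n{n+1},
\]
and the exponent $d_n$ of Du and Li \cite{DL}, which is defined as follows. For $3\leq m\leq n+1$ put
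\[
w_m=\frac1{m(m-1)(m-2)},\qquad \gamma_{w,m}=\frac{m-1}{2m}-\frac{n+m-1}2\,w_m .
\]
Start from $\gamma_3=\gamma_{w,3}=(2-n)/12$, and for $m\geq4$ put
\[
\alpha_m=\frac{m^2-3m}{m^2-2m-2},\qquad \gamma_m=\alpha_m\gamma_{m-1}+(1-\alpha_m)\gamma_{w,m}.
\]
Take the largest $M\leq n$ for which $\gamma_3,\dots,\gamma_M$ are all negative. Then $\alpha=\gamma_{w,M+1}/(\gamma_{w,M+1}-\gamma_M)$ lies in $(0,1)$ \cite[Section 1]{DL}, and
\begin{equation}\label{dn}
\frac12-\frac1{d_n}=\frac{\alpha}{2M}+(1-\alpha)w_{M+1}.
\end{equation}
Next put
\begin{equation}\label{Gn}
G_n=\frac{2(n+1)\big((n+2)d_n-2(n+3)\big)}{n(n+1)d_n-2(n^2+2n-1)},\qquad \frac1{Q_n}=\frac n2-\frac{n+1}{G_n}.
\end{equation}
For instance, $d_3=96/35$, $G_3=120/43$ and $Q_3=15$. Finally, let $1/\rho_n(p)$ and $1/\eta_n(p)$ be the affine functions of $1/p$ determined by
\[
\rho_n(2)=q_n,\qquad \eta_n(d_n)=\infty,\qquad \rho_n(G_n)=\eta_n(G_n)=Q_n .
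\]

\begin{theorem}[Chen--Tang]\label{th1}
Let $n\geq3$ and $2\leq p\leq\infty$. In each of the following ranges, \eqref{main} is true for $s>s(p,r)$ and false for $s<s(p,r)$.
\begin{enumerate}[(i)]
\item For $1\leq r\leq2$: \ $s(p,r)=\max\{2/r+1/p-1/2,\ A_n(p)+2/r-1\}$.
\item For $p\geq G_n$ and $2\leq r\leq\infty$: \ $s(p,r)=\max\{A_n(p),\ 1/p+1/r\}$.
\item For $2\leq p\leq G_n$ and $2\leq r\leq\rho_n(p)$: \ $s(p,r)=1/p+1/r$.
\item For $d_n\leq p\leq G_n$ and $\eta_n(p)\leq r\leq\infty$: \ $s(p,r)=A_n(p)$.
\item For $p=2$ and $q_n\leq r\leq\infty$: \ $s(2,r)=b_n$.
\end{enumerate}
\end{theorem}

The same argument gives their sufficient condition for the other pairs $(p,r)$.

\begin{theorem}[Chen--Tang]\label{th2}
Let $n\geq3$, $2\leq p\leq G_n$ and $\rho_n(p)\leq r\leq\infty$. Then \eqref{main} is true for $s>A_n(p)+b_n\max\{0,\lambda_1,\lambda_2\}$, where
\[
\lambda_1=\frac{1/p-1/d_n}{1/2-1/d_n},\qquad
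\lambda_2=\frac{1/p-1/d_n+(Q_n/r)(1/d_n-1/G_n)}{1/2-1/d_n+(Q_n/q_n)(1/d_n-1/G_n)}.
\]
\end{theorem}

\begin{remark}
Let $\beta(p,r)$ be the infimum of the real numbers $\gamma$ such that
\begin{equation}\label{beta}
\|e^{it\Delta}f\|_{L^p_xL^r_t(\R^n\times[0,R])}\lesssim R^\gamma\|f\|_2
\qquad\text{for all }R\geq1\text{ and }\supp\widehat f\subset\{1\leq|\xi|\leq2\}.
\end{equation}
Theorems \ref{up} and \ref{down} below show that, for all $p\geq2$ and $r\geq1$, the infimum of the admissible $s$ in \eqref{main} is exactly $A_n(p)+2\beta(p,r)$. Both theorems above are therefore statements about $\beta$.
\end{remark}

The case $r=\infty$ of \eqref{main} belongs to Carleson's problem \cite{Ca} on the almost everywhere convergence of $e^{it\Delta}f$ to $f$. Bourgain \cite{B16} showed that $s\geq n/(2(n+1))$ is necessary for convergence. The strict inequality was shown to be sufficient by Du, Guth and Li \cite{DGL} in the plane, and by Du and Zhang \cite{DZ} for $n\geq3$. For maximal estimates with $p>2$, see the counterexamples of Du, Kim, Wang and Zhang \cite{DKWZ} and the positive results of Cao, Miao and Wang \cite{CMW} and of Du and Li \cite{DL}. After scaling, the cases $(2,\infty)$ and $(d_n,\infty)$ of Theorem \ref{th1} contain the maximal theorems of \cite{DZ} and \cite{DL}, so any proof has to use or reprove results of that depth.

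Variation inequalities go back to L\'epingle \cite{Le} and Bourgain \cite{B89}. For their role in harmonic analysis, see Jones, Seeger and Wright \cite{JSW} and Guo, Roos and Yung \cite{GRY}. The planar case of \eqref{main} was settled, up to endpoints, by Chen and Tang \cite{CT2}.

The mixed norms in \eqref{beta} were studied by Vega \cite{V} and Planchon \cite{P}. On the critical line $(n+1)/p+1/r=n/2$, global estimates were proved by Lee, Rogers and Vargas \cite{LRV} for $p>2(n+3)/(n+1)$. Li, Miao and Yu \cite{LMY} lowered this threshold by interpolating Tao's bilinear estimate \cite{Tao} with a maximal estimate for shifted frequencies. With the Du--Li theorem as input, this method reaches $p>G_n$; see \cite{CT} and Lin \cite{Lin}.

The proof of Theorem \ref{th1} in \cite{CT} passes through these global estimates and then lets $p$ decrease to $G_n$. It thus depends on two further theorems: $\eps$-removal for bilinear mixed norms \cite[Proposition A.1]{LMY}, and the bilinear-to-linear theorem of \cite{LRV}. Lin replaces the first by a $TT^*$ argument and keeps the second. Our main observation is that neither is needed. On the critical line all scales of angular separation obey the same bound, which makes the global sum delicate. On a cube of side $R$, however, only $O(\log R)$ scales matter, and Theorem \ref{th1} tolerates that loss. We do not recover the loss-free global estimates.

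The argument has five steps.
\begin{enumerate}[(1)]
\item For $p=2$ we apply the Du--Zhang estimate to the $K$ largest unit cubes in each vertical column, and sum over dyadic $K$. The rearrangement and the origin of the exponent $q_n$ are taken from \cite{CT2,CT}.
\item At $(G_n,Q_n)$ we use the Whitney decomposition of Tao, Vargas and Vega \cite{TVV}. Each term is bounded by the interpolation of \cite{LMY,CT}, and the terms are added by the triangle inequality.
\item A cutoff and Duhamel's formula give the spatial localization. This device is familiar from Strichartz estimates (see for example \cite{ST}), and it replaces the near--far kernel estimates of \cite{CT}.
\item The function $\beta$ is convex in $(1/p,1/r)$, so its values at a few points give all the upper bounds.
\item One family of Knapp-type examples gives four of the five lower bounds. It unifies the examples of \cite{CT}, which adapt those of \cite{LRS,GRY}. The fifth bound comes from Bourgain's example.
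\end{enumerate}

Section \ref{s2} states the restriction theorems that we quote and rescales two of them. Steps (1) and (2) are carried out in Section \ref{s3}, steps (3) and (4) in Section \ref{s4}, and step (5) in Section \ref{s5}. No result of \cite{CT2,CT,LRV,LMY,Lin} is used.

\section{Preliminaries}\label{s2}

Implicit constants may depend on $n$, on the exponents, and on $\eps$, which denotes an arbitrary positive number. Apart from the function $f$ in \eqref{main}, all data belong to $L^2$ and have bounded Fourier support, so the solutions are smooth. We write
\[
\Omega_R=[0,R]^n\times[0,R],\qquad a_n=\frac{2(n+3)}{n+1},\qquad \kappa(p,r)=\frac{n+1}{2p}+\frac1{2r}-\frac n4 .
\]
Note that $\kappa$ is affine in $(1/p,1/r)$ and that $A_n(p)+2\kappa(p,r)=1/p+1/r$.

The first lemma is a standard Sobolev-type inequality; compare \cite{JSW} and the proof of \cite[Lemma 3.4]{CT}.

\begin{lemma}\label{sob}
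If $|I|\geq1$, $F\in C^1(I)$ and $1\leq r\leq\infty$, then
\[
\sup_I|F|+V^r_IF\lesssim\|F\|_{L^r(I)}+\|F'\|_{L^r(I)}.
\]
\end{lemma}

\begin{proof}
Put $N(J)=\|F\|_{L^r(J)}+\|F'\|_{L^r(J)}$. On a unit interval $J$ we have $|F|\leq\int_J(|F|+|F'|)\leq N(J)$. Hence $\sup_J|F|\leq N(J)$ whenever $|J|\geq1$, which bounds the supremum and settles $r=\infty$. For $J=[t,t']$ it follows that $|F(t')-F(t)|\leq2N(J)$ if $|J|\geq1$. The same holds if $|J|<1$, because then $\int_J|F'|\leq N(J)$. Now take the $\ell^r$ norm over the intervals of a partition.
\end{proof}

The upper bounds rest on the following four published theorems. In all of them $R\geq1$, and $C\geq1$ is a fixed constant.

\begin{lemma}[Du--Zhang {\cite[Corollary 1.7]{DZ}}]\label{DZ}
Let $X\subset B^{n+1}(0,CR)$ be a union of lattice unit cubes, and suppose that every ball of radius $\rho\geq1$ contains at most $CK\rho^n$ of them. If $\supp\widehat g\subset B^n(0,1)$, then
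\[
\|e^{it\Delta}g\|_{L^2(X)}\lesssim K^{1/(n+1)}R^{b_n/2+\eps}\|g\|_2 .
\]
\end{lemma}

\begin{lemma}[Du--Li {\cite[Theorem 1.2]{DL}}]\label{DL}
Let $\mu$ be a positive measure on $B^{n+1}(0,CR)$ that gives mass at most $C\rho^n$ to every ball of radius $\rho>0$. If $\supp\widehat g\subset B^n(0,C)$, then, uniformly in $\mu$,
\[
\|e^{it\Delta}g\|_{L^{d_n}(d\mu)}\lesssim R^\eps\|g\|_2 .
\]
\end{lemma}

In \cite{DL} the frequencies lie in the unit ball and the total mass is normalized. The form above follows by a fixed dilation and by adding a multiple of Lebesgue measure on the ball to $\mu$.

\begin{lemma}[Tao {\cite[Corollary 1.3]{Tao}}]\label{Tao}
Let $P>a_n$. If $\widehat g_1$ and $\widehat g_2$ are supported in subsets of $B^n(0,C)$ at distance at least $1$ from each other, then
\[
\|e^{it\Delta}g_1\,e^{it\Delta}g_2\|_{L^{P/2}(\R^{n+1})}\lesssim\|g_1\|_2\|g_2\|_2 .
\]
\end{lemma}

\begin{lemma}[Stein--Tomas \cite{To,St}]\label{STo}
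For $q_n\leq p\leq\infty$,
\[
\Big\|\int_{S^{n-1}}e^{ix\cdot\zeta}h(\zeta)\,d\sigma(\zeta)\Big\|_{L^p(\R^n)}\lesssim\|h\|_{L^2(S^{n-1})}.
\]
\end{lemma}

The next lemma contains all that we need from the formulas \eqref{dn} and \eqref{Gn}.

\begin{lemma}\label{exp}
We have $2(n+1)/n<d_n<a_n$ and $\kappa(G_n,Q_n)=0$, and there is $\theta\in(0,1)$ with
\begin{equation}\label{theta}
\frac1{G_n}=\frac{1-\theta}{d_n}+\frac\theta{a_n},\qquad \frac1{Q_n}=\frac\theta{a_n}.
\end{equation}
In particular, $2<d_n<G_n<a_n<q_n$ and $2<Q_n<\infty$.
\end{lemma}

\begin{proof}
Put $x_0=1/2-1/d_n$. We have $w_3=1/6$ and $\frac1{2m}=\frac{\alpha_m}{2(m-1)}+(1-\alpha_m)w_m$. So the definitions express $(x_0,0)$ as a convex combination, with positive weights, of the points $(w_m,\gamma_{w,m})$, $3\leq m\leq M+1$. These points satisfy
\[
2\gamma_{w,m}+(n+1)w_m=1-\frac1{m-1}\geq\frac12,\qquad
2\gamma_{w,m}+(n+3)w_m=1-\frac1{m-1}+2w_m<1,
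\]
and the first inequality is strict for $m\geq4$. Hence $\frac1{2(n+1)}<x_0<\frac1{n+3}$, which is the first assertion.

It follows that $\kappa(d_n,\infty)<0<\kappa(a_n,a_n)=\frac1{2(n+3)}$. Thus $\kappa$ vanishes at one interior point of the segment from $(1/d_n,0)$ to $(1/a_n,1/a_n)$. The second coordinate of this point is
\[
\frac{nd_n-2(n+1)}{2\big((n+2)d_n-2(n+3)\big)},
\]
which equals $1/Q_n$ by \eqref{Gn}. Since \eqref{Gn} also gives $\kappa(G_n,Q_n)=0$, the point is $(1/G_n,1/Q_n)$.
\end{proof}

We now rescale Lemmas \ref{DL} and \ref{Tao} to small frequency balls. Part (i) is a form of the shifted-frequency maximal estimates in \cite{LMY,CT}. The image measure in its proof also appears in \cite[Lemma 2.3]{Lin}.

\begin{lemma}\label{cap}
Let $R\geq1$, $0<\delta\leq1$ and $\xi_0\in[-1,1]^n$. Let $u_i=e^{it\Delta}f_i$, where $\supp\widehat f_i\subset B^n(\xi_0,4\sqrt n\,\delta)$ for $i=1,2$.
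\begin{enumerate}[(i)]
\item We have $\|u_i\|_{L^{d_n}_xL^\infty_t(\Omega_R)}\lesssim R^\eps\delta^{-2\kappa(d_n,\infty)}\|f_i\|_2$.
\item If the two Fourier supports are at distance at least $\delta$, then
\[
\|u_1u_2\|_{L^{a_n/2}(\Omega_R)}\lesssim R^\eps\delta^{-4\kappa(a_n,a_n)}\|f_1\|_2\|f_2\|_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\widehat g_i(\zeta)=\delta^{n/2}\widehat f_i(\xi_0+\delta\zeta)$ and $v_i=e^{it\Delta}g_i$. Then $\|g_i\|_2=\|f_i\|_2$, $\supp\widehat g_i\subset B^n(0,4\sqrt n)$, and
\[
|u_i|=\delta^{n/2}|v_i\circ\Phi|,\qquad \Phi(x,t)=\big(\delta(x-2t\xi_0),\,\delta^2t\big).
\]

(i) Choose a Borel function $t(x)\in[0,R]$ with $2|u_i(x,t(x))|\geq\sup_{0\leq t\leq R}|u_i(x,t)|$. Let $\mu$ be the image of the measure $\delta^{n+1}dx$ on $[0,R]^n$ under $x\mapsto\Phi(x,t(x))$. It is supported in a ball $B^{n+1}(0,CR)$.

If $\Phi(x,t)=(y,t')$, then $x=\delta^{-1}y+2\delta^{-2}t'\xi_0$. So the points $x$ that are mapped into a given ball of radius $\rho$ lie within distance $\rho/\delta$ of a segment of length $O(\rho/\delta^2)$. They form a set of measure $O(\rho^n\delta^{-n-1})$, and the ball has $\mu$-measure $O(\rho^n)$. By Lemma \ref{DL},
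\[
\|u_i\|_{L^{d_n}_xL^\infty_t(\Omega_R)}\leq2\delta^{\frac n2-\frac{n+1}{d_n}}\|v_i\|_{L^{d_n}(d\mu)}\lesssim R^\eps\delta^{-2\kappa(d_n,\infty)}\|f_i\|_2 .
\]

(ii) The Jacobian of $\Phi$ is $\delta^{n+2}$. For $P>a_n$, H\"older's inequality and Lemma \ref{Tao} give
\[
\|u_1u_2\|_{L^{a_n/2}(\Omega_R)}\lesssim R^{2(n+1)(\frac1{a_n}-\frac1P)}\,\delta^{\,n-\frac{2(n+2)}P}\|f_1\|_2\|f_2\|_2 .
\]
The exponent of $\delta$ exceeds $n-2(n+2)/a_n=-4\kappa(a_n,a_n)$, and $\delta\leq1$. It remains to take $P$ close to $a_n$.
\end{proof}

\section{Local estimates for the Schr\"odinger equation}\label{s3}

Throughout this section $R\geq1$ and $u=e^{it\Delta}f$. We treat in turn $p=2$, $r=2$, and the critical pair $(G_n,Q_n)$.

\begin{lemma}\label{p2}
If $q_n\leq r\leq\infty$ and $\supp\widehat f\subset B^n(0,1)$, then
\[
\|u\|_{L^2_xL^r_t(\Omega_R)}\lesssim R^{b_n/2+\eps}\|f\|_2 .
\]
\end{lemma}

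\begin{proof}
We may assume that $R$ is an integer. Divide $\Omega_R$ into lattice unit cubes, arranged in vertical columns indexed by $j$. List the suprema of $|u|$ over the cubes of column $j$ in decreasing order, as $c_{j,1}\geq\dots\geq c_{j,R}$.

Let $X_K$ be the union of the first $K$ cubes of each column. A ball of radius $\rho\geq1$ contains $O(K\rho^n)$ of these cubes. Each space--time derivative $\partial^\nu u$ is a solution whose datum has Fourier support in $B^n(0,1)$ and norm at most $\|f\|_2$. By the Sobolev embedding on each cube and Lemma \ref{DZ},
\[
K\sum_jc_{j,K}^2\lesssim\sum_{|\nu|\leq n+1}\|\partial^\nu u\|_{L^2(X_K)}^2\lesssim K^{2/(n+1)}R^{b_n+2\eps}\|f\|_2^2 .
\]
Since $\frac12-\frac1{n+1}=\frac1{q_n}$, this says that $K^{1/q_n}\|c_{j,K}\|_{\ell^2_j}\lesssim R^{b_n/2+\eps}\|f\|_2$.

For $x$ in the base of column $j$,
\[
\|u(x,\cdot)\|_{L^r[0,R]}\leq\Big(\sum_kc_{j,k}^{q_n}\Big)^{1/q_n}\leq\sum_{K\leq R\text{ dyadic}}K^{1/q_n}c_{j,K}.
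\]
Take the $\ell^2_j$ norm and absorb the $O(\log2R)$ values of $K$ into $R^\eps$.
\end{proof}

The next estimate is Vega's \cite{V}; we recall the proof.

\begin{lemma}\label{r2}
If $q_n\leq p\leq\infty$ and $\supp\widehat f\subset\{1\leq|\xi|\leq2\}$, then $\|u\|_{L^p_xL^2_t(\R^{n+1})}\lesssim\|f\|_2$.
\end{lemma}

\begin{proof}
In polar coordinates, $u(x,t)=\int_1^4e^{-it\omega}v_\omega(x)\,d\omega$, where
\[
v_\omega(x)=\frac{\omega^{(n-2)/2}}{2(2\pi)^n}\int_{S^{n-1}}e^{i\sqrt\omega\,x\cdot\zeta}\widehat f(\sqrt\omega\,\zeta)\,d\sigma(\zeta).
\]
Plancherel's theorem in $t$, Minkowski's inequality and Lemma \ref{STo} give
\[
\|u\|_{L^p_xL^2_t}^2\lesssim\int_1^4\|v_\omega\|_p^2\,d\omega\lesssim\|f\|_2^2 .\qedhere
\]
\end{proof}

The following lemma takes the place of the $\eps$-removal and bilinear-to-linear arguments.

\begin{lemma}\label{crit}
If $\supp\widehat f\subset B^n(0,1)$, then $\|u\|_{L^{G_n}_xL^{Q_n}_t(\Omega_R)}\lesssim R^\eps\|f\|_2$.
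\end{lemma}

\begin{proof}
Let $\tau,\tau'\subset[-1,1)^n$ be dyadic cubes of the same side $\delta\leq1/2$. Write $\tau\sim\tau'$ if their closures are disjoint but the closures of their parents meet. In that case $\operatorname{dist}(\tau,\tau')\geq\delta$, and both cubes lie within $4\sqrt n\,\delta$ of the center of $\tau$. Each $\tau$ has at most $6^n$ partners.

The products $\tau\times\tau'$ with $\tau\sim\tau'$ partition $[-1,1)^n\times[-1,1)^n$ minus the diagonal. With $\widehat f_\tau=\mathbf 1_\tau\widehat f$ and $u_\tau=e^{it\Delta}f_\tau$, we therefore have
\begin{equation}\label{whit}
u^2=\sum_{\delta}\ \sum_{\tau\sim\tau'\text{ of side }\delta}u_\tau u_{\tau'},
\end{equation}
and the series converges absolutely because $\widehat f\in L^1$.

Let $\|\cdot\|$ denote the norm of $L^{G_n/2}_xL^{Q_n/2}_t(\Omega_R)$; it is a norm since $G_n,Q_n>2$. By \eqref{theta}, H\"older's inequality and Lemma \ref{cap},
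\begin{align*}
\|u_\tau u_{\tau'}\|
&\leq\|u_\tau u_{\tau'}\|_{L^{d_n/2}_xL^\infty_t(\Omega_R)}^{1-\theta}\|u_\tau u_{\tau'}\|_{L^{a_n/2}(\Omega_R)}^{\theta}\\
&\lesssim R^\eps\delta^{-4[(1-\theta)\kappa(d_n,\infty)+\theta\kappa(a_n,a_n)]}\|f_\tau\|_2\|f_{\tau'}\|_2
=R^\eps\|f_\tau\|_2\|f_{\tau'}\|_2 ,
\end{align*}
because the bracket equals $\kappa(G_n,Q_n)=0$.

For small $\delta$ we use instead the Cauchy--Schwarz bound $|u_\tau|\leq\delta^{n/2}\|f_\tau\|_2$. Since $2n/G_n+2/Q_n\leq n$, it gives
\[
\|u_\tau u_{\tau'}\|\leq(\delta R)^n\|f_\tau\|_2\|f_{\tau'}\|_2 .
\]
At each scale, $\sum_{\tau\sim\tau'}\|f_\tau\|_2\|f_{\tau'}\|_2\leq6^n\|f\|_2^2$. The triangle inequality in \eqref{whit} now yields
\[
\|u\|_{L^{G_n}_xL^{Q_n}_t(\Omega_R)}^2=\|u^2\|\lesssim\sum_{\delta\text{ dyadic},\ \delta\leq1/2}\min\{R^\eps,(\delta R)^n\}\,\|f\|_2^2\lesssim R^\eps\log(2R)\,\|f\|_2^2 .\qedhere
\]
\end{proof}

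\section{Proof of the sufficiency parts of Theorems \ref{th1} and \ref{th2}}\label{s4}

We pass first from $\Omega_R$ to $\R^n\times[0,R]$, and then from mixed norms to the variation. In both theorems $2\leq p\leq\infty$ and $1\leq r\leq\infty$.

\begin{theorem}\label{loc}
Suppose that $\|e^{it\Delta}g\|_{L^p_xL^r_t(\Omega_R)}\lesssim R^\gamma\|g\|_2$ for all $R\geq1$ and all $g$ with $\supp\widehat g\subset B^n(0,1)$. Then $\beta(p,r)\leq\gamma$.
\end{theorem}

\begin{proof}
For $j\in\Z^n$ let $U_j=Rj+[0,R]^n$. By a fixed parabolic dilation and a translation, the hypothesis holds on each $U_j\times[0,R]$ for data with Fourier support in $B^n(0,3)$.

Choose a Schwartz function $\phi$ with $\supp\widehat\phi\subset B^n(0,1)$ and $|\phi|\geq1$ on $[0,1]^n$, and put $\phi_j(x)=\phi(x/R-j)$. Let $u=e^{it\Delta}f$ with $f$ as in \eqref{beta}. Then
\[
(\partial_t-i\Delta)(\phi_ju)=F_j:=-i\,(2\nabla\phi_j\cdot\nabla u+u\,\Delta\phi_j).
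\]
The functions $\phi_jf$ and $F_j(t')$ have Fourier support in $B^n(0,3)$. By conservation of the $L^2$ norm,
\begin{equation}\label{sq}
\sum_j\|\phi_jf\|_2^2\lesssim\|f\|_2^2,\qquad\sum_j\|F_j(t')\|_2^2\lesssim R^{-2}\|f\|_2^2 .
\end{equation}
On $U_j\times[0,R]$, Duhamel's formula gives
\[
|u|\leq|e^{it\Delta}(\phi_jf)|+\int_0^R\big|e^{it\Delta}\big(e^{-it'\Delta}F_j(t')\big)\big|\,dt' .
\]
By Minkowski's inequality and the hypothesis,
\[
\|u\|_{L^p_xL^r_t(U_j\times[0,R])}\lesssim R^\gamma\Big(\|\phi_jf\|_2+\int_0^R\|F_j(t')\|_2\,dt'\Big).
\]
By \eqref{sq}, the $\ell^2_j$ norm of the right side is $O(R^\gamma\|f\|_2)$. Since $p\geq2$, this proves \eqref{beta}.
\end{proof}

We shall use the following scaling identity several times. If $f(x)=L^{n/2}g(Lx)$, then $\|f\|_2=\|g\|_2$ and $e^{it\Delta}f(x)=L^{n/2}(e^{iL^2t\Delta}g)(Lx)$, so
\begin{equation}\label{scale}
\big\|V^r_{[0,1]}\{e^{it\Delta}f\}\big\|_p=L^{A_n(p)}\big\|V^r_{[0,L^2]}\{e^{it\Delta}g\}\big\|_p .
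\end{equation}

\begin{theorem}\label{up}
If $s>A_n(p)+2\beta(p,r)$, then \eqref{main} holds.
\end{theorem}

\begin{proof}
Write $f=f_0+\sum_Lf_L$, where $L=1,2,4,\dots$. Here $\widehat f_0$ is the restriction of $\widehat f$ to $\{|\xi|<1\}$, and $\widehat f_L$ is its restriction to $\{L\leq|\xi|<2L\}$. Put $W(f)=\sup_{[0,1]}|e^{it\Delta}f|+V^r_{[0,1]}\{e^{it\Delta}f\}$.

Write $f_L(x)=L^{n/2}g(Lx)$. Both $g$ and $\Delta g$ are admissible in \eqref{beta}, and $\partial_te^{it\Delta}g=ie^{it\Delta}\Delta g$. So \eqref{scale} and Lemma \ref{sob} on $[0,L^2]$ give
\[
\|W(f_L)\|_p\lesssim L^{A_n(p)+2\beta(p,r)+\eps}\|f_L\|_2\lesssim L^{A_n(p)+2\beta(p,r)+\eps-s}\|f\|_{H^s}.
\]
For small $\eps$ these bounds are summable. For the low frequencies, Lemma \ref{sob} with exponent $1$ and Bernstein's inequality give
\[
\|W(f_0)\|_p\lesssim\int_0^1\big(\|e^{it\Delta}f_0\|_p+\|e^{it\Delta}\Delta f_0\|_p\big)\,dt\lesssim\|f_0\|_2\lesssim\|f\|_{H^s}.
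\]
Hence, for almost every $x$, the series $e^{it\Delta}f_0+\sum_Le^{it\Delta}f_L$ converges uniformly in $t\in[0,1]$. Its sum is the version of $e^{it\Delta}f$ that is continuous in $t$, and \eqref{main} follows from the subadditivity of $V^r$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{th1}]
By Theorem \ref{up}, we must show that $A_n(p)+2\beta(p,r)\leq s(p,r)$. We regard $\beta$ and $\kappa$ as functions of $(1/p,1/r)$. By H\"older's inequality, $\beta$ is convex. We have the following bounds, where Theorem \ref{loc} is used in the last three rows.
\[
\begin{array}{lcl}
\text{point}&\text{upper bound for }\beta&\text{source}\\ \hline
(0,0)&0&\text{Cauchy--Schwarz}\\
E=(1/2,1/2)&1/2&\text{Plancherel}\\
(0,1/2),\ \ S=(1/q_n,1/2)&0&\text{Lemma \ref{r2}}\\
D=(1/d_n,0)&0&\text{Lemma \ref{cap}(i) with }\delta=1,\ \xi_0=0\\
T=(1/G_n,1/Q_n)&0&\text{Lemma \ref{crit}}\\
Z=(1/2,1/q_n),\ \ Z_0=(1/2,0)&b_n/2&\text{Lemma \ref{p2}}
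\end{array}
\]
At $S$, $E$, $Z$ and $T$ the listed bound is the value of $\kappa$. Therefore
\begin{equation}\label{hull}
\beta\leq0\ \text{ on }\ \mathcal P_1=\conv\{(0,0),(0,\tfrac12),S,T,D\},\qquad
\beta\leq\kappa\ \text{ on }\ \mathcal P_2=\conv\{S,E,Z,T\}.
\end{equation}
Thus $A_n(p)+2\beta$ is at most $A_n(p)$ on $\mathcal P_1$, and at most $1/p+1/r$ on $\mathcal P_2$.

By Lemma \ref{exp}, the point $H_0=(1/G_n,0)$ lies in $\mathcal P_1$ and $H=(1/G_n,1/2)$ lies in $\mathcal P_2$. The curves $r=\rho_n(p)$ and $r=\eta_n(p)$ are the segments $ZT$ and $DT$. The ranges are now covered as follows.
\begin{itemize}
\item Range (ii) is the rectangle $[0,1/G_n]\times[0,1/2]$. The segment $ST$ cuts it into a pentagon contained in $\mathcal P_1$ and the triangle $SHT\subset\mathcal P_2$.
\item Range (iii) is the quadrilateral $TZEH\subset\mathcal P_2$.
\item Range (iv) is the triangle $H_0DT\subset\mathcal P_1$.
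\item Range (v) is the segment $Z_0Z$, on which $A_n(2)+2\beta\leq b_n$.
\end{itemize}
Finally, let $1\leq r\leq2$. H\"older's inequality on $[0,R]$ gives $\beta(p,r)\leq\beta(p,2)+1/r-1/2$. The edge $r=2$ lies in $\mathcal P_1\cup\mathcal P_2$, so
\[
A_n(p)+2\beta(p,r)\leq\max\Big\{A_n(p),\ \frac1p+\frac12\Big\}+\frac2r-1 .
\]
This is the value in (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The range is the quadrilateral $H_0Z_0ZT$, which is the union of the triangles $H_0DT$, $DZ_0Z$ and $DZT$. On the first, $\beta\leq0$ by \eqref{hull}. The affine function $\lambda_1$ vanishes at $D$ and equals $1$ at $Z_0$ and $Z$, so $2\beta\leq b_n\lambda_1$ on the second. The affine function $\lambda_2$ vanishes at $D$ and $T$ and equals $1$ at $Z$, so $2\beta\leq b_n\lambda_2$ on the third. Now apply Theorem \ref{up}.
\end{proof}

\section{Proof of the necessity part of Theorem \ref{th1}}\label{s5}

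In this section $2\leq p\leq\infty$ and $1\leq r\leq\infty$.

\subsection{A lower bound for the variation norm}

As in \cite[Theorem 5.1]{CT}, we compare the variation with a difference in time. We invert the difference on the $L^2$ datum, so no kernel estimate is required.

\begin{theorem}\label{down}
If \eqref{main} holds, then $s\geq A_n(p)+2\beta(p,r)$.
\end{theorem}

\begin{proof}
Let $\supp\widehat g\subset\{1\leq|\xi|\leq2\}$. The function $e^{-i|\xi|^2}-1$ does not vanish on this annulus, so $\widehat h=\widehat g/(e^{-i|\xi|^2}-1)$ satisfies $\|h\|_2\lesssim\|g\|_2$. With $v=e^{it\Delta}h$ we have
\[
e^{it\Delta}g(x)=v(x,t+1)-v(x,t).
\]
For an integer $R\geq1$ and $r<\infty$, it follows that
\[
\int_0^R|e^{it\Delta}g(x)|^r\,dt=\int_0^1\sum_{m=0}^{R-1}|v(x,t+m+1)-v(x,t+m)|^r\,dt\leq\big(V^r_{[0,R+1]}v(x,\cdot)\big)^r .
\]
For $r=\infty$ we have directly $\sup_{[0,R]}|e^{it\Delta}g|\leq V^\infty_{[0,R+1]}v$. Apply \eqref{main} to $L^{n/2}h(Lx)$ with $L^2=R+1$. By \eqref{scale},
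\[
\|e^{it\Delta}g\|_{L^p_xL^r_t(\R^n\times[0,R])}\leq\big\|V^r_{[0,L^2]}v\big\|_p\lesssim L^{s-A_n(p)}\|g\|_2 .
\]
Hence $2\beta(p,r)\leq s-A_n(p)$.
\end{proof}

\subsection{Counterexamples in the ranges (i)--(iv)}

\begin{theorem}\label{knapp}
If \eqref{main} holds, then
\[
s\geq\max\Big\{A_n(p),\ \ \frac1p+\frac1r,\ \ \frac2r+\frac1p-\frac12,\ \ A_n(p)+\frac2r-1\Big\}.
\]
\end{theorem}

\begin{proof}
Let $R^{-1/2}\leq\delta\leq1$ and $R^{-1}\leq\eta\leq\delta$. Write $\xi=(\xi_1,\xi')$ and take $\widehat f=\mathbf 1_\Theta$, where
\[
\Theta=\{\xi:\ \xi_1>0,\ \ |\xi'|\leq\delta/2,\ \ 1\leq|\xi|^2\leq1+\eta\},\qquad|\Theta|\approx\delta^{n-1}\eta .
\]
For $\xi\in\Theta$ put $\omega=|\xi|^2-1\in[0,\eta]$. Then $\xi_1=(1+\omega-|\xi'|^2)^{1/2}=1+\omega/2+O(\delta^2)$, so
\[
x\cdot\xi-t|\xi|^2=(x_1-t)+(x_1/2-t)\,\omega+x'\cdot\xi'+O(\delta^2|x_1|).
\]
For a small constant $c>0$, this phase differs from $x_1-t$ by at most $1$ on the set
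\[
\{(x,t):\ 0\leq x_1\leq c\delta^{-2},\ \ |x'|\leq c\delta^{-1},\ \ 0\leq t-x_1/2\leq c\eta^{-1}\}\subset\R^n\times[0,R].
\]
On this set $|e^{it\Delta}f|\gtrsim|\Theta|\approx|\Theta|^{1/2}\|f\|_2$. Therefore
\[
\|e^{it\Delta}f\|_{L^p_xL^r_t(\R^n\times[0,R])}\gtrsim\delta^{\frac{n-1}2-\frac{n+1}p}\,\eta^{\frac12-\frac1r}\,\|f\|_2 .
\]
Take for $(\delta,\eta)$ the pairs $(1,1)$, $(R^{-1/2},R^{-1/2})$, $(R^{-1/2},R^{-1})$ and $(1,R^{-1})$, and let $R\to\infty$. We obtain
\[
\beta(p,r)\geq\max\Big\{0,\ \ \kappa(p,r),\ \ \kappa(p,2)+\frac1r-\frac12,\ \ \frac1r-\frac12\Big\}.
\]
Theorem \ref{down} turns these four terms into the four stated bounds.
\end{proof}

\subsection{The lower bound at \texorpdfstring{$p=2$}{p=2}}

We quote Bourgain's counterexample \cite{B16} in the form given in \cite[Theorem 1.1, with $p=2$ and $m=n$]{DKWZ}: if
\begin{equation}\label{bour}
\Big\|\sup_{0<t\leq R}|e^{it\Delta}g|\Big\|_{L^2(B^n(0,R))}\lesssim R^\gamma\|g\|_2
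\end{equation}
for all $R\geq1$ and all $g$ with $\supp\widehat g\subset B^n(0,1)$, then $\gamma\geq b_n/2$.

\begin{theorem}\label{two}
If \eqref{main} holds with $p=2$, then $s\geq b_n$.
\end{theorem}

\begin{proof}
By Theorem \ref{knapp}, $s\geq0$. So for $g$ as above and $L=R^{1/2}$, the function $L^{n/2}g(Lx)$ has $H^s$ norm $O(R^{s/2}\|g\|_2)$. By \eqref{main} and \eqref{scale},
\[
\big\|V^r_{[0,R]}\{e^{it\Delta}g\}\big\|_2\lesssim R^{s/2}\|g\|_2 .
\]
Since $\sup_{[0,R]}|e^{it\Delta}g|\leq|g|+V^r_{[0,R]}\{e^{it\Delta}g\}$, the estimate \eqref{bour} holds with $\gamma=s/2$. Hence $s\geq b_n$.
\end{proof}

Theorem \ref{knapp} shows that \eqref{main} fails for $s<s(p,r)$ in the ranges (i)--(iv), and Theorem \ref{two} does so in the range (v). This finishes the proof of Theorem \ref{th1}.

\end{document}
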